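# A many-to-one job market: a short proof that the max-min salary vectors span the core

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the extreme core allocations of many-to-one assignment markets. Atay, Núñez and Solymosi (2024) proved that each of them is given by a max-min salary vector: the workers are taken in some order, and each receives the lower or the upper salary bound set by her predecessors. Their proof characterizes the extreme points by a directed graph and then builds the order from a spanning tree. We give a direct proof with one repeated step, in which all workers not yet ordered shift their salaries together until one of them meets a bound. The proof also writes any competitive salary vector as a convex combination of competitive max-min vectors. The graph characterizations of the extreme, minimum and maximum salary vectors follow as corollaries.

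## 1 Introduction

In a many-to-one job market, every firm has a number of positions to fill and every worker can hold one position. A firm and a worker who are matched produce an income, which they divide by agreeing on a salary. The core consists of the divisions of the total income that no coalition can improve upon. It corresponds to the polytope of competitive salary vectors (Sotomayor, 2002), and one would like to read the vertices of this polytope off the valuation matrix.

For the one-to-one game of Shapley and Shubik (1971) there are several ways to do so. Balinski and Gale (1990) study the extreme core allocations through the graph of their binding constraints, and Hamers et al. (2002) use this graph to show that they are marginal vectors. Izquierdo et al. (2007) obtain them by lexicographic minimization, and Núñez and Solymosi (2017) by lexicographic maximization.

Atay, Núñez and Solymosi (2024), henceforth ANS, show that these procedures fail when a firm may have several positions. They introduce the max-min salary vectors, in which some workers minimize and others maximize. Their main result (Theorem 16, with the converse in Proposition 14) is that the extreme competitive salary vectors are exactly the max-min vectors that are competitive.

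Their proof, the only earlier one we know, has two stages. First, they attach a tight digraph to each competitive vector and show, by perturbing a connected component, that it is connected at an extreme point. Second, they grow a spanning tree of that digraph by induction and turn it into an order, treating forward and backward arcs separately. The converse rests on the linear independence of binding constraints.

Our proof has one stage. Suppose that some workers have been ordered, and add a common amount to the salaries of all the others. The competitive vectors so obtained form a segment, and at each end of it one more worker can be ordered. An extreme point must be one of the ends, so its order can always be continued. No graph, spanning tree or rank criterion is needed, and no earlier result is invoked. Since the step applies at every competitive vector, it also yields the convex decomposition and the characterizations of the two side-optimal vectors, for which ANS give a separate argument.

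The ingredients of the step are classical. Shifting a set of coordinates by a common amount is the perturbation that ANS apply to a component. Continued until a constraint binds, it is the usual move on dual network flow polyhedra; see Borgwardt et al. (2014, Section 2), who also recall the connectedness criterion for vertices. Replacing a point by the ends of a segment through it is the textbook way to show that a polytope is the convex hull of its vertices. A similar induction underlies Weber's (1988) theorem on marginal vectors. Our contribution is the observation that, when the shifted set is that of the workers not yet ordered, the move stops exactly at the bounds that define the max-min vectors.

Section 2 fixes notation. Section 3 presents the market and derives the known inequalities for its core. Section 4 proves the main theorem, Section 5 deduces the graph characterizations, and Section 6 comments on the scope of the argument.

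## 2 Notations and definitions

A *transferable utility game* $(N,v)$ consists of a finite set $N$ and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. For $z\in\mathbb R^N$ write $z(S)=\sum_{i\in S}z_i$. The *core* is the set of vectors $z$ with $z(N)=v(N)$ and $z(S)\ge v(S)$ for all $S\subseteq N$.

A point $y$ of a convex set $K$ is *extreme* if $y=\lambda y'+(1-\lambda)y''$, with $y',y''\in K$ and $0<\lambda<1$, forces $y'=y''=y$. In other words, $y$ is an end of every segment in $K$ that contains it. We write $\operatorname{Ext}(K)$ for the set of extreme points and $\operatorname{conv}$ for the convex hull. Vectors are compared coordinatewise.

## 3 The many-to-one assignment market and game

A market $\gamma=(F,W,A,r)$ has a finite set $F$ of firms, a set $W$ of $n$ workers, an income $a_{ij}\ge0$ for each $(i,j)\in F\times W$, and an integer capacity $r_i\ge 0$ for each firm. A *matching* $\mu$ gives the firms pairwise disjoint sets of workers $\mu(i)$ with $|\mu(i)|\le r_i$. It is *optimal* if it maximizes the total income $\sum_{i\in F}\sum_{j\in\mu(i)}a_{ij}$. In the associated game on $N=F\cup W$, the worth $v(S)$ is the largest total income of a matching among the members of $S$.

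As in ANS, the market is *capacity-balanced*, that is, $\sum_{i\in F}r_i=n$. Any market can be balanced by adding workers, or one firm, with zero incomes, and these agents receive zero throughout the core. Because $A\ge0$, an optimal matching of a balanced market can be completed so that it fills every position. We fix an arbitrary optimal matching $\mu$ of this kind, denote by $j^\mu$ the employer of worker $j$, and put

$$d_{jk}=a_{j^\mu k}-a_{j^\mu j}\qquad (j,k\in W).$$

### 3.1 Core and competitive salaries

A salary vector $y\in\mathbb R^W_+$ is *competitive* if no firm prefers another group of workers to its own:

$$\sum_{j\in\mu(i)}(a_{ij}-y_j)\ \ge\ \sum_{j\in T}(a_{ij}-y_j)\qquad\text{for all } i\in F \text{ and } T\subseteq W \text{ with } |T|\le r_i. \tag{1}$$

Let $C(W)$ be the set of these vectors. The following description is known (Sotomayor, 2002; ANS, Proposition 2), and ANS take (2) and (3) as the definition of $C(W)$. We prove it only to make the link with the core self-contained.

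**Proposition 1.** *A vector $y\in\mathbb R^W$ belongs to $C(W)$ if and only if*

$$0\le y_k\le a_{k^\mu k}\qquad\text{for all } k\in W, \tag{2}$$

$$y_k-y_j\ge d_{jk}\qquad\text{for all } j,k\in W \text{ with } j^\mu\ne k^\mu. \tag{3}$$

*The core consists of the pairs $(x,y)$ with $y\in C(W)$ and $x_i=\sum_{j\in\mu(i)}(a_{ij}-y_j)$ for all $i\in F$.*

*Proof.* Let $y\ge0$, $j\in\mu(i)$ and $k\notin\mu(i)$. Apply (1) to the sets obtained from $\mu(i)$ by dropping $j$ and by replacing $j$ with $k$. This gives $a_{ij}-y_j\ge0$ and $a_{ij}-y_j\ge a_{ik}-y_k$, which are the upper bounds in (2) and the inequalities (3). Conversely, these inequalities imply (1), because $|T\setminus\mu(i)|\le|\mu(i)\setminus T|$.

The coalitions $\{i\}\cup\mu(i)$ partition $N$, and their worths add up to $v(N)$. A core allocation $(x,y)$ therefore pays each of them exactly its worth, which gives the formula for $x$. The core constraints for $\{j\}$ and $\{i\}\cup T$ then give $y\ge0$ and (1).

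Conversely, let $y\in C(W)$ and define $x$ by the formula, so that $x(F)+y(W)=v(N)$. Take a coalition $S$ with an optimal matching $\nu$. Add (1) with $T=\nu(i)$ over the firms of $S$, and add $y_j\ge0$ over its unmatched workers. The result is that $S$ receives at least $v(S)$. ∎

Thus $y\mapsto(x,y)$ is an affine bijection from $C(W)$ onto the core, and it maps $\operatorname{Ext}(C(W))$ onto the set of extreme core allocations.

## 4 The max-min salary vectors

For $P\subseteq W$ and $k\in W\setminus P$, define

$$\ell_k(y,P)=\max\big(\{0\}\cup\{y_j+d_{jk}: j\in P,\ j^\mu\ne k^\mu\}\big),$$

$$u_k(y,P)=\min\big(\{a_{k^\mu k}\}\cup\{y_j-d_{kj}: j\in P,\ j^\mu\ne k^\mu\}\big).$$

These bounds depend only on the salaries in $P$. The inequalities of (2) and (3) that involve $k$ and no other worker outside $P$ say exactly that

$$\ell_k(y,P)\le y_k\le u_k(y,P). \tag{4}$$

**Definition 2** (ANS, Definition 13). An *extended order* $\tilde\theta$ is an order $(j_1,\dots,j_n)$ of $W$ in which each worker is labelled min or max. Its *max-min salary vector* $y=y^{\tilde\theta}$ is defined recursively by

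$$y_{j_h}=\begin{cases}\ell_{j_h}(y,\{j_1,\dots,j_{h-1}\})&\text{if } j_h\text{ is labelled min},\\ u_{j_h}(y,\{j_1,\dots,j_{h-1}\})&\text{if } j_h\text{ is labelled max}.\end{cases} \tag{5}$$

Let $M$ be the set of all max-min salary vectors. Such a vector need not be competitive, since (5) enforces only one of the two bounds on each worker.

**Proposition 3.** *Every $y\in M\cap C(W)$ is an extreme point of $C(W)$.*

*Proof.* Let $y=\lambda y'+(1-\lambda)y''$ with $y',y''\in C(W)$ and $0<\lambda<1$. Suppose that the three vectors agree on the set $P$ of predecessors of worker $k$. By (4), $y'_k$ and $y''_k$ lie in the interval $[\ell_k(y,P),u_k(y,P)]$. Their weighted average $y_k$ is an end of this interval, so $y'_k=y''_k=y_k$. Induction along the order gives $y'=y''=y$. ∎

The running example of ANS shows how the main theorem will be proved.

**Example 4.** Take two firms with $r=(2,1)$, three workers, and

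$$A=\begin{pmatrix}8&6&3\\7&6&4\end{pmatrix}.$$

The first firm hires workers 1 and 2, and $C(W)$ is given by

$$0\le y\le(8,6,4),\qquad 3\le y_1-y_3\le5,\qquad 2\le y_2-y_3\le3.$$

Start from $y=(6,4.5,2)$. If all salaries fall together, worker 3 meets her lower bound at $(4,2.5,0)$. If they all rise, worker 2 meets her upper bound at $(7.5,6,3.5)$. In either case, freeze that worker's salary and repeat with the other two. In the table, $\underline{k}$ and $\overline{k}$ mean that worker $k$ is frozen at her lower and upper bound, respectively.

| First step | Second step | Third step, $\underline 1$ | Third step, $\overline 1$ |
|---|---|---|---|
| $\underline3$: $(4,2.5,0)$ | $\underline2$: $(3.5,2,0)$ | $(3,2,0)$ | $(5,2,0)$ |
| $\underline3$: $(4,2.5,0)$ | $\overline2$: $(4.5,3,0)$ | $(3,3,0)$ | $(5,3,0)$ |
| $\overline2$: $(7.5,6,3.5)$ | $\underline3$: $(7,6,3)$ | $(6,6,3)$ | $(8,6,3)$ |
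| $\overline2$: $(7.5,6,3.5)$ | $\overline3$: $(8,6,4)$ | $(7,6,4)$ | $(8,6,4)$ |

Each vector lies between the two obtained from it at the next step. Hence $y$ is a convex combination of the eight max-min vectors in the last two columns.

**Theorem 5.** *For every capacity-balanced many-to-one assignment market and every optimal matching $\mu$,*

$$\operatorname{Ext}(C(W))=M\cap C(W)\qquad\text{and}\qquad C(W)=\operatorname{conv}\big(M\cap C(W)\big).$$

*In particular, every extreme competitive salary vector is a max-min salary vector.*

*Proof.* Let $C_s$ be the set of $y\in C(W)$ that satisfy (5) for $h=1,\dots,s$, for some labelled list of distinct workers $j_1,\dots,j_s$. Thus $C_0=C(W)$ and $C_n=M\cap C(W)$. We claim that, for $s<n$, *every $y\in C_s$ lies on a segment with both ends in $C_{s+1}$.*

Let $P=\{j_1,\dots,j_s\}$, and obtain $y(t)$ from $y$ by adding $t$ to every salary outside $P$. This changes neither the salaries in $P$ nor the differences between salaries outside $P$. So the only constraints affected are those in (4), and $y(t)\in C(W)$ if and only if

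$$t^-:=\max_{k\notin P}\big(\ell_k(y,P)-y_k\big)\ \le\ t\ \le\ \min_{k\notin P}\big(u_k(y,P)-y_k\big)=:t^+ .$$

Since $y(0)=y$ is competitive, $t^-\le0\le t^+$. At $y(t^-)$, a worker attaining the maximum is paid her lower bound, so she can be appended to the list with the label min. At $y(t^+)$, a worker attaining the minimum can likewise be appended with the label max. This proves the claim.

An extreme point of $C(W)$ that lies in $C_s$ must be an end of its segment, so it lies in $C_{s+1}$. Hence $\operatorname{Ext}(C(W))\subseteq C_n$, and Proposition 3 gives equality. The claim also gives $C_s\subseteq\operatorname{conv}(C_{s+1})$ for all $s<n$, so the convex set $C(W)$ equals $\operatorname{conv}(C_n)$. ∎

Moving always in the same direction produces the two side-optimal vectors.

**Corollary 6.** *A vector $y\in C(W)$ is the minimum (maximum) of $C(W)$ if and only if $y=y^{\tilde\theta}$ for an extended order in which every label is min (max).*

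*Proof.* Suppose that every label is min, and let $z\in C(W)$. If $y\le z$ on the set $P$ of predecessors of $k$, then $y_k=\ell_k(y,P)\le\ell_k(z,P)\le z_k$. Hence $y\le z$ by induction.

Conversely, start from $y$ and move to $y(t^-)$ at each of the $n$ steps in the proof of Theorem 5. We reach a competitive max-min vector $y'\le y$ in which every label is min. If $y$ is the minimum, then $y'=y$. For the maximum, use $u_k$ and $t^+$ and reverse the inequalities. ∎

## 5 The tight digraph

ANS (Definition 9) associate with $y\in C(W)$ a *tight digraph* on the nodes $W\cup\{0\}$. Its arcs are

- $(0,k)$, when $y_k=0$;
- $(k,0)$, when $y_k=a_{k^\mu k}$;
- $(j,k)$, when $j^\mu\ne k^\mu$ and $y_k-y_j=d_{jk}$.

Their Theorem 11, on which they base the max-min theorem, is now a restatement of the results of Section 4.

**Corollary 7.** *Let $y\in C(W)$.*

**(A)** *The vector $y$ is extreme if and only if its tight digraph is connected when directions are ignored.*

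**(B)** *It is the minimum of $C(W)$ if and only if its tight digraph has a spanning tree directed away from $0$.*

**(C)** *It is the maximum of $C(W)$ if and only if its tight digraph has a spanning tree directed towards $0$.*

*Proof.* Since $y$ satisfies (4), we have $y_k=\ell_k(y,P)$ exactly when an arc goes from $P\cup\{0\}$ to $k$. Likewise, $y_k=u_k(y,P)$ exactly when an arc goes from $k$ to $P\cup\{0\}$. So $y=y^{\tilde\theta}$ means that, in the list $0,j_1,\dots,j_n$, each worker labelled min receives an arc from an earlier node and each worker labelled max sends an arc to an earlier node.

Such a labelled list exists if and only if there is a spanning tree. Indeed, given the list, choose one such arc for each worker; given the tree, list the nodes by their distance from $0$ in it. The label min corresponds to an arc directed away from $0$, and the label max to an arc directed towards $0$. Now apply Theorem 5 and Corollary 6. ∎

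**Remark 8.** This argument also covers a case missed by the original proof of (B). That proof infers that every worker is reachable from $0$ from two facts: each worker has an incoming arc, and $0$ has an outgoing arc. These facts do not suffice when the optimal matching is not unique. Take unit capacities, the diagonal matching, and

$$A=\begin{pmatrix}1&1&0\\1&1&0\\0&0&1\end{pmatrix}.$$

At the competitive vector $y=(\tfrac12,\tfrac12,0)$ the arcs are $(0,3)$, $(1,2)$ and $(2,1)$. Both facts hold, but workers 1 and 2 cannot be reached from $0$. Neither of their salaries can be lowered alone. They can be lowered together, which is what the step in Theorem 5 does.

## 6 Concluding remarks

The proof of Theorem 5 is constructive. Given one competitive vector and any prescribed sequence of $n$ labels, choose $t^-$ or $t^+$ at each step accordingly. This finds an order whose max-min vector, with those labels, is an extreme point, and it never leaves $C(W)$. Each step updates the bounds of every remaining worker by at most two comparisons, so $O(n^2)$ arithmetic operations suffice. When every label is min, the procedure is Dijkstra's (1959) shortest path algorithm, with the initial slacks in (2) and (3) as arc lengths.

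The proofs in Sections 4 and 5 use only that $C(W)$ is defined by bounds on the coordinates and on some of their differences. They remain valid if the condition $j^\mu\ne k^\mu$ is replaced by $j\ne k$ in (3), in the bounds $\ell_k$ and $u_k$, and in the digraph. With buyers in the role of workers, the resulting polytope is the one that ANS (Proposition 22) identify with the buyers' competitive payoffs in the market of Kaneko (1976). Their parallel results for that market therefore follow from the same step.
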